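\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\mathsf{diag}}

\begin{document}

\title{Rigidity of uniform algebras in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rochberg related the deformations of the algebra of holomorphic functions on a bordered Riemann surface to the moduli of the surface, and proved that the disc algebra is rigid.
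We solve the corresponding problem for all bounded symmetric domains $\Omega$ without factors of rank one: every uniform algebra at Banach--Mazur distance less than $2$ from $A(\Omega)$ is isomorphic to $A(\Omega)$.
We also show that the Banach space $A(\Omega)$ is not isomorphic to a complemented subspace of any polydisc algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Deformations of uniform algebras}
\label{subsec:phil}

This subsection is an informal account of the problem and of the mechanism behind our solution.
Precise statements begin in \S\ref{subsec:notation}.

There are two natural ways to deform a uniform algebra $A$.
One can keep the Banach space and replace the product by a nearby associative product.
Or one can look for another uniform algebra $B$ and a linear isomorphism $T: A \to B$ with $\|T\|\,\|T^{-1}\|$ close to $1$.
The two notions turn out to be equivalent \cite{Jarosz1985}, and $A$ is called \emph{stable} if all of its sufficiently small deformations are isomorphic to it.
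Johnson \cite{Johnson1977} and Raeburn--Taylor \cite{Raeburn1977} showed that a Banach algebra is stable if its second and third bounded Hochschild cohomology groups vanish.
For algebras of holomorphic functions these groups are very hard to compute.

The model result concerns the algebras $C(X)$.
Amir \cite{Amir1965} and Cambern \cite{Cambern1967} proved that if $T: C(X) \to C(Y)$ satisfies $\|T\|\,\|T^{-1}\| < 2$, then $X$ and $Y$ are homeomorphic.
Cohen \cite{Cohen1975} showed that the constant $2$ cannot be increased.
For general uniform algebras the same hypothesis implies that the Choquet boundaries are homeomorphic (see \cite{Rondos2021} and the references there).
It does not imply that the algebras are isomorphic, because the complex structure can move while the boundary stays put.

In one complex variable this phenomenon is well understood.
Rochberg showed that the deformations of the algebra of a bordered Riemann surface reflect the moduli of the surface \cite{Rochberg1973,Rochberg1986}, and that the disc algebra is stable \cite{Rochberg1979}.
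Jarosz proved that $H^\infty$ of the disc is stable \cite{Jarosz1988}.
This work leaves open the problem of stability in several variables.
The closest results are those of Jarosz for the polydisc and the ball \cite{Jarosz1992,Jarosz2015}, which show that a small deformation again carries analytic structure.
We know of no published example of a domain of dimension greater than one whose algebra has been proved stable.

We will solve the problem for symmetric domains of higher rank, with the constant of Amir and Cambern.
Take for example the domain $\Omega$ of $2 \times 2$ matrices of norm less than $1$, whose Shilov boundary is $U(2)$.
For $x \in U(2)$ and a non-zero vector $v \in \C^2$, the set
\[ \{ y \in U(2) : yv = xv \}\]
is a circle, which bounds a holomorphic disc in $\partial \Omega$.
A continuous function on $U(2)$ belongs to $A(\Omega)$ if and only if it extends holomorphically over all of these discs.
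So in order to deform the algebra, one has to deform the discs.

Now a linear operator on $A(\Omega)$ is given by a family of measures, one for each point $x$.
To deform a disc through $x$, the measure at $x$ must put some mass on its boundary circle, away from $x$.
But the circles through $x$ form a family parametrized by $\mathbb{CP}^1$, and they meet only at $x$, so a finite measure can do this for only countably many of them.
Thus:
\begin{quote}
In higher rank there are too many boundary discs for a bounded operator to deform them all.
\end{quote}
The incidence geometry of the boundary plays a part here reminiscent of its part in Mostow's rigidity theorem \cite{Mostow1973}, although no lattice is present.

\subsection{Notation and standing assumptions}
\label{subsec:notation}

We write $\D$ for the unit disc, $\T$ for its boundary, and $\ell$ for normalized Lebesgue measure on $\T$.
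For a bounded domain $\Omega \subset \C^n$, we write $A(\Omega)$ for the algebra of continuous functions on $\overline{\Omega}$ which are holomorphic in $\Omega$.
A \emph{uniform algebra} is a closed, unital, point-separating subalgebra of $C(Y)$, for some compact Hausdorff space $Y$.
We always regard it as an algebra of functions on its Shilov boundary.
We regard $H^\infty$ as a subalgebra of $L^\infty(\T)$.

\begin{defn}
A bounded symmetric domain has \emph{higher rank} if each of its irreducible factors has rank $\ge 2$.
\end{defn}

\begin{example}
The irreducible domains of rank one are the Euclidean balls, including $\D$.
All other irreducible domains have higher rank.
These include the balls of $p \times q$ matrices with $p,q \ge 2$, the Siegel discs of genus $\ge 2$, the Lie balls of dimension $\ge 3$, and the two exceptional domains.
\end{example}

Symmetric domains are always taken in their Harish-Chandra realization, as bounded convex circled domains.
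Unless we say otherwise, $\Omega \subset \C^n$ has higher rank, $S$ is its Shilov boundary, and $A := A(\Omega)$.

\subsection{Rigidity}

Our main result is an Amir--Cambern theorem for $A$.

\begin{main}[= Theorem \ref{thm:rigid}]
\label{main:rigid}
Suppose that:
\begin{itemize}
\item $B$ is a uniform algebra, with Shilov boundary $Y$;
\item there is a linear isomorphism $T: A \to B$ with $\|T\|\,\|T^{-1}\| < 2$.
\end{itemize}
Then there is a homeomorphism $\psi: S \to Y$ such that $b \mapsto b \circ \psi$ is an isometric algebra isomorphism from $B$ onto $A$.
\end{main}

Nothing is assumed about $B$ beyond the existence of $T$.
In particular, we do not assume that its spectrum has any analytic structure.
The theorem implies stability, with constants independent of the domain, and with an isomorphism close to the identity:

\begin{cor}[= Corollary \ref{cor:stable}]
Let $\times$ be an associative bilinear product on $A$ such that $\|f \times g - fg\| \le \epsilon \|f\|\,\|g\|$ for all $f,g$, where $\epsilon < 1/3$.
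Then there is an algebra isomorphism $\Theta: (A,\times) \to A$ with $\|\Theta - \id\| \le 4\epsilon$.
\end{cor}

\begin{rmk}
We do not know whether $2$ is the best constant for these particular algebras.
Our method does not apply when $\Omega$ has a factor of rank one (see Remark \ref{rmk:rankone}), and we make no claim about stability in that case.
\end{rmk}

\subsection{The diagonal of an operator}

Let $M: A \to A$ be a bounded linear operator, and $x \in S$.
Represent the functional $f \mapsto Mf(x)$ by a measure on $S$.
The mass of this measure at the point $x$ does not depend on the choice, and we denote it by $\diag(M)(x)$.
We call the function $\diag(M)$ the \emph{diagonal} of $M$.

In \S\ref{subsec:circles} we define the \emph{boundary circles} $\gamma: \T \to S$, generalizing the circles in $U(2)$ considered above.
All of our results rest on the following statement, or on its proof.

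\begin{prop}[= Proposition \ref{prop:diag}]
\label{prop:diagint}
For every bounded operator $M$ on $A$, we have $\diag(M) \circ \gamma \in H^\infty$ for almost every boundary circle $\gamma$.
\end{prop}

\begin{rmk}
\label{rmk:rankone}
Nothing like this is true for a product of balls.
There the Toeplitz operator with symbol $\bar{z}_1$ is bounded on the algebra, and its diagonal is $\bar{z}_1$.
\end{rmk}

As a first application, consider Gleason's problem of writing $f - f(p)$ as $\sum_j (z_j - p_j) f_j$ with $f_j$ in the algebra.
On the polydisc the $f_j$ can be chosen to depend linearly and boundedly on $f$, and Leibenzon showed that the same holds on the ball (see \cite[\S 6.6]{Rudin1980}).

\begin{cor}[= Corollary \ref{cor:gleason}]
Let $p \in \Omega$.
There are no bounded linear operators $L_1,\ldots,L_n$ on $A$ such that $f - f(p) = \sum_j (z_j - p_j) L_j f$ for all $f \in A$.
\end{cor}

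\subsection{The isomorphism type}

One can also ask how much of a domain is remembered by its algebra when arbitrary linear isomorphisms are allowed (see \cite{Pelczynski1977}).
Henkin proved that the bidisc algebra is not isomorphic to a ball algebra \cite{Henkin1968}.
Mitiagin and Pe{\l}czy\'nski distinguished one variable from several \cite{Mitiagin1976}, and Bourgain proved that polydisc algebras in different dimensions are not isomorphic \cite{Bourgain1984}.
We show that the algebras of higher rank differ from all of these.

\begin{main}[= Theorem \ref{thm:iso}]
\label{main:iso}
Let $\Omega'$ be any bounded symmetric domain.
Suppose that $A(\Omega')$ is isomorphic to a complemented subspace of $A(\Pi)$, where $\Pi$ is a product of balls (for example, a polydisc of any dimension).
Then $\Omega'$ is a product of balls.
\end{main}

\begin{rmk}
We do not decide whether two different domains of higher rank can have linearly isomorphic algebras.
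By Theorem \ref{main:rigid}, their Banach--Mazur distance is at least $2$.
\end{rmk}

\begin{rmk}
The idea of studying an operator through the atoms of its representing measures is an old one.
It underlies the proofs of Amir and Cambern, and was used systematically by Kalton \cite{Kalton1978}.
Henkin's theorem already exploits the uncountably many discs in the boundary of the bidisc.
What is special to higher rank is that uncountably many discs pass through \emph{each point} of the Shilov boundary.
\end{rmk}

\section{Kernels}

This section collects the measure theory that we need.
Here $X$ and $Y$ are compact metric spaces, and $E \subset C(X)$ is a uniform algebra.

\subsection{Atoms}

A set $F \subset X$ is a \emph{peak set} for $E$ if some $p \in E$ satisfies $p = 1$ on $F$ and $|p|<1$ elsewhere.
If a measure $\mu$ represents a functional $\lambda \in E^*$, then by dominated convergence
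\begin{equation}
\label{eqn:peak}
\mu(F) = \lim_{k \to \infty} \lambda(p^k).
\end{equation}
In particular, if $x$ is a peak point then $\mu(\{x\})$ depends only on $\lambda$.
We call it the \emph{atom} of $\lambda$ at $x$.
By the Hahn--Banach theorem, the absolute values of the atoms of $\lambda$ sum to at most $\|\lambda\|$.

\subsection{The kernel of an operator}

\begin{defn}
A \emph{kernel} is a norm-bounded family $(\mu_y)_{y \in Y}$ of complex measures on $X$, such that $y \mapsto \mu_y$ is Borel for the weak-$*$ topology.
\end{defn}

If $(\mu_y)$ is a kernel then so is $(|\mu_y|)$.
By the monotone class theorem, $\mu_y(Z_w)$ is a Borel function of $(w,y)$ whenever the $Z_w$ are the sections of a Borel set $Z \subset W \times X$, with $W$ compact metric.
This takes care of all questions of measurability below.

\begin{lem}
\label{lem:kernel}
For each bounded operator $M: E \to C(Y)$ there is a kernel with $\|\mu_y\| \le \|M\|$ and $Mf(y) = \int f \, d\mu_y$, for all $f \in E$ and $y \in Y$.
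\end{lem}
\begin{proof}
Consider the pairs $(y,\mu)$ such that $\|\mu\| \le \|M\|$ and $\mu$ represents $f \mapsto Mf(y)$.
They form a compact metrizable space, which maps onto $Y$ by the Hahn--Banach theorem.
A continuous surjection between compact metric spaces has a Borel section.
\end{proof}

We call such a kernel a \emph{kernel for $M$}.
When $Y = X$ and every point is a peak point, we set $\diag(M)(x) := \mu_x(\{x\})$.
This bounded Borel function depends linearly on $M$, and $\diag(\id) = 1$.

Still assuming that every point of $X$ is a peak point, let $B \subset C(Y)$ be another uniform algebra.
Let $T: E \to B$ and $R: B \to E$ have kernels $(\mu_y)$ and $(\nu_x)$.
Then \eqref{eqn:peak} and dominated convergence give
\begin{equation}
\label{eqn:compose}
\diag(RT)(x) = \int_Y \mu_y(\{x\}) \, d\nu_x(y).
\end{equation}

\section{Geometric setup}

\subsection{Symmetric domains}

Let $G$ be the identity component of the group of biholomorphisms of $\Omega$, and $K$ the stabilizer of $0$.
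Let $r$ be the rank of $\Omega$.
We use the following standard facts.

\begin{enumerate}
\item[(S1)] $G$ acts transitively on $\Omega$.
Its elements extend holomorphically to neighbourhoods of $\overline{\Omega}$, and preserve $S$.
The group $K$ is compact, acts linearly, contains the scalars $\T$, and is transitive on $S$.
\item[(S2)] There are a $K$-invariant Hermitian product and orthonormal vectors $e_1,\ldots,e_r$, such that $e := \sum_i e_i \in S$ and $|\langle z,e_i\rangle| \le 1$ for all $z \in \overline{\Omega}$.
For each $\zeta \in \T^r$, some element of $K$ sends $e_i \mapsto \zeta_i e_i$ for all $i$.
\item[(S3)] An irreducible factor of rank $r'$ contributes $r'$ of the $e_i$.
Let $H$ be the identity component of the stabilizer of $e$ in $K$.
If $e_i$ and $e_j$ come from the same factor, then $e_i \in H e_j$.
\item[(S4)] Let $\sigma$ be the $K$-invariant probability measure on $S$.
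For $f \in C(S)$, the Poisson integral $Pf(g \cdot 0) := \int_S f(gx) \, d\sigma(x)$ is a smooth function on $\Omega$, and $Pf(\rho x) \to f(x)$ uniformly on $S$ as $\rho \nearrow 1$.
\end{enumerate}

For (S1) and (S2) see \cite{Loos1977}: the $e_i$ form a frame of minimal tripotents.
For (S4) see \cite{Koranyi1965}.
The last assertion of (S3) holds because the identity component of the automorphism group of a simple Euclidean Jordan algebra is transitive on primitive idempotents \cite[\S IV.2]{Faraut1994}.
One applies this, in each factor, to the Jordan algebra determined by $e$, whose derivations extend to elements of the Lie algebra of $H$.

It follows that $S$ lies on the sphere of radius $\sqrt{r}$.
So every $x \in S$ is a peak point for $A$, with peak function $(1 + \langle z,x\rangle/r)/2$.

\subsection{Boundary circles}
\label{subsec:circles}

For $1 \le i \le r$ we define
\begin{align*}
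\gamma_i(\zeta) &:= \zeta e_i + \sum_{j \ne i} e_j \in S \qquad (\zeta \in \T),\\
F_i &:= \{ x \in S : \langle x,e_j \rangle = 1 \text{ for all } j \ne i\}.
\end{align*}
The set $F_i$ contains the image of $\gamma_i$.
By (S2) it is a peak set, with peak function $\prod_{j \ne i} (1 + \langle z,e_j\rangle)/2$.

\begin{defn}
A \emph{boundary circle} is a map $\gamma = g \circ \gamma_i: \T \to S$ with $g \in G$, together with the peak set $F_\gamma := gF_i$.
A property holds for \emph{almost every} boundary circle if, for each $g \in G$ and each $i$, it holds for $g k \circ \gamma_i$ for Haar-almost every $k \in K$.
\end{defn}

If $f \in A$, then $f \circ \gamma \in A(\D)$ for every boundary circle $\gamma$.
We will need the converse.
Statements of this kind go back to Agranovskii--Val'skii and Nagel--Rudin \cite{Agranovskii1971,Nagel1976}; we include the short proof.

\begin{lem}
\label{lem:morera}
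Let $f \in C(S)$.
If $f \circ \gamma \in A(\D)$ for almost every boundary circle $\gamma$, then $f \in A$.
\end{lem}
\begin{proof}
By continuity the hypothesis holds for all boundary circles.
For $k \in K$, consider the function $\zeta \mapsto f(k\sum_i \zeta_i e_i)$ on $\T^r$.
By (S2) it belongs to the disc algebra in each variable separately, so it belongs to $A(\D^r)$.
Restricting to the diagonal of $\T^r$, and using transitivity of $K$ on $S$, we find that
\[ \int_\T f(\zeta x) \, \zeta \, d\ell(\zeta) = 0 \quad \text{for all } x \in S.\]
The Poisson integral commutes with the action of $G$, so $\int_\T Pf(\zeta z)\,\zeta \, d\ell(\zeta) = 0$ for all $z \in \Omega$.
The first-order term of this identity at $z=0$ says that $\bar{\partial} Pf(0) = 0$.

The same argument applies to $f \circ g$ for all $g \in G$, so $Pf$ is holomorphic.
By (S4), $f$ is a uniform limit of the functions $Pf(\rho \, \cdot) \in A$.
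\end{proof}

\subsection{Generic circles}

The next lemma is the only place where we use the assumption on the ranks of the factors.

\begin{lem}
\label{lem:incidence}
For each $y \in S \setminus \{e\}$ and each $i$, the set $\{h \in H : y \in hF_i\}$ has Haar measure zero in $H$.
\end{lem}
\begin{proof}
On this set we have $\langle y, he_j \rangle = 1$ for all $j \ne i$.
Suppose that it has positive measure.
Since $H$ is connected and the equations are real-analytic, they then hold for all $h \in H$.
Taking $h = 1$ gives $\langle y,e_j\rangle = 1$ for $j \ne i$.
The factor containing $e_i$ has rank $\ge 2$, so by (S3) we have $e_i = he_j$ for some $j \ne i$ and $h \in H$.
Hence $\langle y,e_i\rangle = 1$ as well.
Thus $\langle y,e\rangle = r = |y|\,|e|$, which forces $y = e$.
\end{proof}

\begin{defn}
Let $\eta = (\eta_x)_{x \in S}$ be a kernel of positive measures on $S$.
A boundary circle $\gamma$ is \emph{$\eta$-generic} if
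\[ \eta_{\gamma(\zeta)}\big(F_\gamma \setminus \{\gamma(\zeta)\}\big) = 0 \quad \text{for almost every } \zeta \in \T.\]
\end{defn}

\begin{lem}
\label{lem:generic}
Almost every boundary circle is $\eta$-generic.
\end{lem}
\begin{proof}
After transporting $\eta$ by $g^{-1}$, it suffices to treat the circles $k \circ \gamma_i$.
By Fubini's theorem, it suffices to prove that for each $\zeta$ the integral
\[ I(\zeta) := \int_K \eta_{k\gamma_i(\zeta)}\big(kF_i \setminus \{k\gamma_i(\zeta)\}\big) \, dk\]
vanishes.
By (S2), some element of $K$ preserves $F_i$ and sends $e$ to $\gamma_i(\zeta)$.
So $I(\zeta) = I(1)$, by right-invariance of Haar measure.
Using right-invariance once more, and the fact that $H$ fixes $e$, we get
\begin{align*}
I(1) &= \int_K \int_H \eta_{ke}\big(khF_i \setminus \{ke\}\big) \, dh \, dk \\
&= \int_K \int_{S \setminus \{ke\}} \mathrm{vol}\{h \in H : k^{-1}y \in hF_i\} \, d\eta_{ke}(y) \, dk.
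\end{align*}
This vanishes by Lemma \ref{lem:incidence}.
\end{proof}

\subsection{The diagonal is holomorphic}

\begin{prop}[= Proposition \ref{prop:diagint}]
\label{prop:diag}
For every bounded operator $M$ on $A$, we have $\diag(M) \circ \gamma \in H^\infty$ for almost every boundary circle $\gamma$.
\end{prop}
\begin{proof}
Let $(\mu_x)$ be a kernel for $M$, and let $\gamma$ be generic for the kernel $(|\mu_x|)$.
Let $p$ be a peak function for $F_\gamma$.
The functions $M(p^k) \circ \gamma \in A(\D)$ are uniformly bounded.
By \eqref{eqn:peak} they converge pointwise to $\zeta \mapsto \mu_{\gamma(\zeta)}(F_\gamma)$, which therefore lies in $H^\infty$.
By genericity, this function is equal to $\diag(M) \circ \gamma$ almost everywhere.
Now apply Lemma \ref{lem:generic}.
\end{proof}

\begin{cor}
\label{cor:gleason}
Let $p \in \Omega$.
There are no bounded linear operators $L_1,\ldots,L_n$ on $A$ such that $f - f(p) = \sum_j (z_j - p_j) L_j f$ for all $f \in A$.
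\end{cor}
\begin{proof}
Evaluation at the interior point $p$ has no atoms.
So taking diagonals would give
\begin{equation}
\label{eqn:gleason}
1 = \sum_j (x_j - p_j) \, \diag(L_j)(x) \quad \text{for all } x \in S.
\end{equation}
Choose $g \in G$ with $g \cdot 0 = p$, and pull back to $\T^r$ by the map $\zeta \mapsto gk\sum_i \zeta_i e_i$.
By Proposition \ref{prop:diag}, (S2) and Fubini's theorem, for almost every $k$ the pullback of $\diag(L_j)$ lies in $H^\infty$ on almost every coordinate circle.
Its Fourier coefficients are then supported in $\Z_{\ge 0}^r$.
The pullback of $x_j - p_j$ lies in $A(\D^r)$ and vanishes at the origin.
So the right-hand side of \eqref{eqn:gleason} has mean zero over $\T^r$, which is absurd.
\end{proof}

\section{Rigidity}
\label{sec:rigid}

In this section we prove Theorem \ref{main:rigid}.
After identifying the two boundaries in \S\ref{subsec:normal}, we use the product on $B$ in \S\ref{subsec:powers} to construct a supply of holomorphic functions on each generic circle.
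In \S\ref{subsec:index} we show that their ratios approximate the elements of $B$, and in \S\ref{subsec:proof} we conclude.

\subsection{Identifying the boundaries}
\label{subsec:normal}

Let $B$ be a uniform algebra with Shilov boundary $Y$, and let $T: A \to B$ be an isomorphism with $\|T\|\,\|T^{-1}\| < 2$.
After rescaling $T$, we may assume that
\begin{equation}
\label{eqn:normal}
\|f\| \le \|Tf\| \le (1+q)\|f\|, \quad \text{where } 0 < q < 1.
\end{equation}
Since $B$ is separable, $Y$ is metrizable.
The argument of Amir and Cambern gives the following; we reproduce it in Appendix \ref{sec:amir} because we need the estimates.

\begin{lem}
\label{lem:amir}
Every point of $Y$ is a peak point for $B$, and there is a homeomorphism $\psi: S \to Y$ such that for all $x \in S$:
\begin{itemize}
\item the atom at $x$ of $f \mapsto Tf(\psi(x))$ has absolute value $\ge 1$;
\item the atom at $\psi(x)$ of $b \mapsto T^{-1}b(x)$ has absolute value $\ge 1/(1+q)$.
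\end{itemize}
\end{lem}

We use $\psi$ to identify $Y$ with $S$.
Then $A$ and $B$ are both subalgebras of $C(S)$, and our task is to show that they are equal.

Choose kernels $(\mu_y)$ for $T$ and $(\nu_x)$ for $T^{-1}$ as in Lemma \ref{lem:kernel}, so $\|\mu_y\| \le 1+q$ and $\|\nu_x\| \le 1$.
We write
\[ t(x,y) := \mu_y(\{x\}), \qquad a(x) := \mu_x(\{x\}), \qquad a'(x) := \nu_x(\{x\}).\]
By Lemma \ref{lem:amir},
\begin{align}
\label{eqn:a}
1 \le |a(x)| &\le 1+q, & |\mu_x|(S \setminus \{x\}) &\le q, \\
\label{eqn:aprime}
\frac{1}{1+q} \le |a'(x)| &\le 1, & |\nu_x|(S \setminus \{x\}) &\le \frac{q}{1+q} \le q\,|a'(x)|.
\end{align}
In particular,
\begin{equation}
\label{eqn:offdiag}
|t(x,y)| \le q \quad \text{for } y \ne x.
\end{equation}
Let $w := T^{-1}(1) \in A$.
Since $\|w\| \le 1$ and $Tw = 1$, \eqref{eqn:a} gives
\begin{equation}
\label{eqn:aw}
|aw - 1| \le q \quad \text{on } S.
\end{equation}

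\subsection{Powers of the atoms}
\label{subsec:powers}

For $b \in B$ and $j \ge 0$, we define
\[ u_{j,b}(x) := \int_S b(y) \, t(x,y)^j \, d\nu_x(y).\]
We abbreviate $u_j := u_{j,1}$, so that $u_0 = w$.
As $j$ grows, the contribution of $y = x$ dominates: by \eqref{eqn:a}--\eqref{eqn:offdiag},
\begin{equation}
\label{eqn:dominant}
\left| \frac{u_{j,b}}{a^j a'} - b \right| \le q^{j+1} \|b\| \quad \text{on } S.
\end{equation}

We define a kernel of positive measures by
\[ \eta_x := \int_S |\mu_y| \, d|\nu_x|(y).\]

\begin{lem}
\label{lem:powers}
If $\gamma$ is $\eta$-generic, then $u_{j,b} \circ \gamma \in H^\infty$ for all $b \in B$ and $j \ge 0$.
\end{lem}
\begin{proof}
Let $p \in A$ be a peak function for $F_\gamma$.
Because $B$ is an algebra, we can form
\[ f_k := T^{-1}\big(b \cdot T(p^k)^j\big) \in A.\]
These functions are bounded uniformly in $k$.
By \eqref{eqn:peak} and dominated convergence,
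\[ \lim_{k \to \infty} f_k(x) = \int_S b(y) \, \mu_y(F_\gamma)^j \, d\nu_x(y).\]
So the composition of the right-hand side with $\gamma$ lies in $H^\infty$.

For almost every $\zeta$, the point $x = \gamma(\zeta)$ satisfies $\eta_x(F_\gamma \setminus \{x\}) = 0$.
For such $x$ we have $\mu_y(F_\gamma) = t(x,y)$ for $|\nu_x|$-almost every $y$, so the right-hand side is $u_{j,b}(x)$.
\end{proof}

\subsection{An index computation}
\label{subsec:index}

By \eqref{eqn:dominant}, the ratios $u_{j,b}/u_j$ converge uniformly to $b$.
So we would like to know that the holomorphic functions $u_j \circ \gamma$ have no zeroes in the disc.
We will count their zeroes using winding numbers.
As $a$ and $a'$ are only known to be measurable, this requires some care.

We recall the following facts about Sarason's algebra $\mathcal{S} := H^\infty + C(\T)$ (see \cite[Chapters 6 and 7]{Douglas1972}).
It is a closed subalgebra of $L^\infty(\T)$.
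If $h \in \mathcal{S}$ is invertible, then its harmonic extension is bounded away from zero near $\T$, and we let $\ind(h)$ be its winding number around circles of radius close to $1$.
The map $\ind: \mathcal{S}^\times \to \Z$ is a locally constant homomorphism.
We record two consequences:
\begin{enumerate}
\item[(I1)] If $h \in \mathcal{S}$ takes values in a closed disc not containing $0$, then $h \in \mathcal{S}^\times$ and $\ind(h) = 0$.
Indeed $h = c(1+h')$, where $c \in \C^*$ and $\|h'\|_\infty < 1$.
\item[(I2)] If $h \in H^\infty \cap \mathcal{S}^\times$, then $\ind(h)$ is the number of zeroes of $h$ in $\D$.
So $\ind(h) \ge 0$, and if $\ind(h) = 0$ then $1/h \in H^\infty$.
\end{enumerate}

For the rest of this subsection we fix an $\eta$-generic circle $\gamma$.
We regard all functions on $S$ as functions on $\T$, by composing with $\gamma$.

\begin{lem}
\label{lem:sarason}
The functions $a'$ and $aa'$ belong to $\mathcal{S}$.
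\end{lem}
\begin{proof}
Let $\delta \in \{0,1\}$ and $\zeta_0 \in \T$.
By \eqref{eqn:aw} we have $w(\zeta_0) \ne 0$.
Since $w$ is continuous and $a$ is bounded, \eqref{eqn:aw} also shows that $\mathrm{Re}(a \cdot w(\zeta_0)) > 0$ on some neighbourhood $U$ of $\zeta_0$.
So $a(U)$ is contained in the half-annulus
\[ \Lambda := \{ \tau \in \C: 1 \le |\tau| \le 1+q, \ \mathrm{Re}(\tau \cdot w(\zeta_0)) \ge 0\}.\]
This is disjoint from the disc $\Delta := \{|\tau| \le q\}$, and $\Lambda \cup \Delta$ has connected complement.
By Runge's theorem, there are polynomials $Q_m$ which converge uniformly to $\tau^\delta$ on $\Lambda$ and to $0$ on $\Delta$.

The functions $x \mapsto \int Q_m(t(x,y)) \, d\nu_x(y)$ are linear combinations of the $u_j$, so they lie in $H^\infty$ by Lemma \ref{lem:powers}.
By \eqref{eqn:offdiag}, they converge uniformly on $U$ to $a^\delta a'$.
Therefore $\chi \cdot a^\delta a' \in \mathcal{S}$ for every continuous function $\chi$ supported in $U$.
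The result follows by taking a partition of unity.
\end{proof}

\begin{lem}
\label{lem:index}
We have $a \in \mathcal{S}^\times$ and $\ind(a) = 0$.
Furthermore, $1/u_j \in H^\infty$ for all $j \ge 0$.
\end{lem}
\begin{proof}
The function $w$ is continuous and nowhere zero, so $w \in \mathcal{S}^\times$.
By \eqref{eqn:dominant} with $j=0$ and $b=1$, the function $a'/w$ takes values in $\{1/(1+z) : |z| \le q\}$, which is a closed disc not containing $0$.
It lies in $\mathcal{S}$ by Lemma \ref{lem:sarason}.
So $a' \in \mathcal{S}^\times$ and $\ind(a') = \ind(w)$, by (I1).

It follows that $a = (aa')/a'$ lies in $\mathcal{S}$.
By \eqref{eqn:aw} and (I1), we have $a \in \mathcal{S}^\times$ and $\ind(a) = -\ind(w)$.
Applying (I1) once more, to $u_j/(a^ja')$, we see from \eqref{eqn:dominant} that $u_j \in \mathcal{S}^\times$ and
\[ \ind(u_j) = j \cdot \ind(a) + \ind(a') = (1-j) \cdot \ind(w).\]
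By Lemma \ref{lem:powers} and (I2), this number is non-negative for all $j$.
Taking $j = 0$ and $j=2$ shows that $\ind(w) = 0$.
So all of these indices vanish, and (I2) completes the proof.
\end{proof}

\begin{cor}
\label{cor:oncircle}
For every $b \in B$ we have $b \circ \gamma \in A(\D)$.
Furthermore, $h := T(1)$ is nowhere zero on $S$, and $(1/h) \circ \gamma \in A(\D)$.
\end{cor}
\begin{proof}
The functions $u_{j,b}/u_j$ lie in $H^\infty$ by Lemmas \ref{lem:powers} and \ref{lem:index}, and converge uniformly to $b$ by \eqref{eqn:dominant}.
Hence $b \in H^\infty \cap C(\T) = A(\D)$.

By \eqref{eqn:a} we have $|h/a - 1| \le q$ on $S$.
So $h$ is nowhere zero, and $\ind(h) = \ind(a) = 0$ by (I1).
Now apply (I2).
\end{proof}

\subsection{Proof of rigidity}
\label{subsec:proof}

\begin{thm}[= Theorem \ref{main:rigid}]
\label{thm:rigid}
In the situation of \S\ref{subsec:normal}, the map $b \mapsto b \circ \psi$ is an isometric algebra isomorphism from $B$ onto $A$.
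\end{thm}
\begin{proof}
We continue to identify $Y$ with $S$.
By Lemma \ref{lem:generic}, the conclusions of Corollary \ref{cor:oncircle} hold for almost every boundary circle.
By Lemma \ref{lem:morera}, it follows that $B \subset A$ and that $h = T(1)$ is invertible in $A$.

It remains to show that $T: A \to A$ is surjective.
Consider the operators
\[ T_s f := (1-s) \cdot Tf + s \cdot hf, \qquad 0 \le s \le 1,\]
on $A$.
By \eqref{eqn:a}, both $Tf(x)$ and $h(x)f(x)$ lie within $q\|f\|$ of $a(x)f(x)$.
Evaluating at a point where $|f(x)| = \|f\|$, we find that
\[ \|T_s f\| \ge (1-q)\|f\| \quad \text{for all } s.\]
The operator $T_1$ is invertible.
By the method of continuity, so is $T_0 = T$.
\end{proof}

\subsection{Application to perturbations of the product}

The passage from metric to algebraic deformations is standard (compare \cite{Jarosz1985}); we go through it in order to keep track of the constants.

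\begin{cor}
\label{cor:stable}
Let $\times$ be an associative bilinear product on $A$ such that $\|f \times g - fg\| \le \epsilon \|f\|\,\|g\|$ for all $f,g$, where $\epsilon < 1/3$.
Then there is an algebra isomorphism $\Theta: (A,\times) \to A$ with $\|\Theta - \id\| \le 4\epsilon$.
\end{cor}
\begin{proof}
We may assume that $\epsilon>0$.
We have $\|f \times g\| \le (1+\epsilon)\|f\|\,\|g\|$ and $\|f \times f\| \ge (1-\epsilon)\|f\|^2$.
So the spectral radius $\rho$ of $(A,\times)$ satisfies
\[ (1-\epsilon)\|f\| \le \rho(f) \le (1+\epsilon)\|f\|.\]
A complex Banach algebra whose norm is bounded by a multiple of its spectral radius is commutative \cite{Hirschfeld1968}, so $\times$ is commutative.
The operator $f \mapsto 1 \times f$ is within $\epsilon$ of the identity, hence invertible, and it follows that the solution $u$ of $1 \times u = 1$ is a unit for $\times$.

Therefore the Gelfand transform $f \mapsto \hat{f}$ is an isomorphism of $(A,\times)$ onto a uniform algebra.
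The map $Tf := \hat{f}/(1-\epsilon)$ satisfies \eqref{eqn:normal}, with $1+q = (1+\epsilon)/(1-\epsilon) < 2$.
By Theorem \ref{thm:rigid}, $\Theta f := \hat{f} \circ \psi$ defines an algebra isomorphism $(A,\times) \to A$.

Fix $x \in S$, and let $\alpha := \diag(\Theta)(x)$.
By \eqref{eqn:a} we have $|\alpha| \ge 1-\epsilon$ and $|\Theta f(x) - \alpha f(x)| \le 2\epsilon\|f\|$.
If $p$ is a peak function for $x$, then
\[ \big|\Theta(p^k)(x)^2 - \Theta(p^{2k})(x)\big| \le (1+\epsilon)\,\|p^k \times p^k - p^{2k}\| \le (1+\epsilon)\epsilon.\]
Letting $k \to \infty$ gives $|\alpha^2 - \alpha| \le (1+\epsilon)\epsilon$, and hence $|\alpha - 1| \le 2\epsilon$.
So $\|\Theta - \id\| \le 4\epsilon$.
\end{proof}

\section{The isomorphism type}

In this section we show that an operator on $A$ which factors through the algebra of a product of balls has vanishing diagonal.
The idea is to insert a Toeplitz operator in the middle of the factorization, and play Remark \ref{rmk:rankone} off against Proposition \ref{prop:diag}.

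\subsection{Toeplitz operators}

Let $\Pi$ be a product of $m \ge 0$ balls, and $B := A(\Pi)$.
Its Shilov boundary $Y$ is a product of spheres.
Let $\mathcal{P} \subset C(Y)$ be the countable dense subring of polynomials in the coordinates and their conjugates, with coefficients in $\Q(i)$.
We write $M_\varphi: B \to C(Y)$ for multiplication by $\varphi$.

\begin{lem}
\label{lem:toeplitz}
If $m \ge 1$, there are bounded operators $L_\varphi$ ($\varphi \in \mathcal{P}$) and $W_N$ ($N \ge 1$) on $B$ such that:
\begin{itemize}
\item $L_\varphi$ is $\Q(i)$-linear in $\varphi$, $L_1 = \id$, and $\|W_N\| \le 2^m$;
\item $\|(L_\varphi - M_\varphi) W_N\| \to 0$ as $N \to \infty$, for each $\varphi$;
\item $\id - W_N$ is a finite sum of operators, each of which factors through the algebra of a product of $m-1$ balls.
\end{itemize}
\end{lem}
\begin{proof}
First suppose that $\Pi$ is the ball in $\C^d$.
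Let $L_\varphi b$ be the Cauchy integral of $\varphi b$.
By \cite[\S 6.5]{Rudin1980}, this defines a bounded operator on $B$, and for $y \in Y$ we have
\[ L_\varphi b(y) - \varphi(y) b(y) = \int_Y \Gamma_y(y') \, b(y') \, dy', \qquad \Gamma_y(y') := \frac{\varphi(y') - \varphi(y)}{(1 - \langle y,y'\rangle)^d},\]
where $y \mapsto \Gamma_y$ is a continuous map from $Y$ to $L^1(Y)$.

Let $V_N$ be convolution with the $N$th Fej\'er kernel, for the scalar action of $\T$.
On $B$ it has finite rank and norm $1$.
On $L^1(Y)$ it converges to the identity uniformly on compact sets, in particular on $\{\Gamma_y\}$.
Since
\[ \int_Y \Gamma_y \cdot (b - V_N b) = \int_Y (\Gamma_y - V_N \Gamma_y) \cdot b,\]
the operators $W_N := \id - V_N$ have the required properties.

In general, $B$ is the injective tensor product of the algebras of the factors, and we take tensor products of the above operators.
The first two properties are then clear.
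For the third, expand $\id - W_N$ as a sum of tensor products, each of which has a finite-rank factor $V_N$.
\end{proof}

\subsection{Operators which factor through a product of balls}

\begin{prop}
\label{prop:factor}
For all bounded operators $T: A \to B$ and $R: B \to A$, we have $\diag(RT) = 0$ almost everywhere with respect to $\sigma$.
\end{prop}
\begin{proof}
We use induction on $m$.
If $m = 0$ then $T$ is a functional, which has only countably many atoms, so the result is clear.

Now let $m \ge 1$.
For $x \in S$ and $\varphi \in \mathcal{P}$, set
\[ \beta_x(\varphi) := \diag(R L_\varphi T)(x).\]
We will show first that $\beta_x$ is given by a measure on $Y$, and then that this measure vanishes.

By the inductive hypothesis and the last part of Lemma \ref{lem:toeplitz}, there is a Borel $\sigma$-null set $S_0$ such that
\[ \beta_x(\varphi) = \diag(R L_\varphi W_N T)(x) \quad \text{for all $x \notin S_0$, $\varphi \in \mathcal{P}$ and $N$.}\]
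Let $(\nu_x)$ be a kernel for $R$, and let $t_N(x,y)$ be the atom at $x$ of the functional $f \mapsto W_N T f(y)$.
By \eqref{eqn:compose} and the second part of Lemma \ref{lem:toeplitz}, for $x \notin S_0$ we have
\begin{equation}
\label{eqn:beta}
\beta_x(\varphi) = \lim_{N \to \infty} \int_Y \varphi(y) \, t_N(x,y) \, d\nu_x(y).
\end{equation}
Consider the Borel set
\[ Z := \{(x,y) \in S \times Y : t_N(x,y) \ne 0 \text{ for some } N\},\]
with sections $Z_x \subset Y$.
For each $y$, there are only countably many $x$ with $(x,y) \in Z$.
By \eqref{eqn:beta},
\[ |\beta_x(\varphi)| \le 2^m \|T\| \int_{Z_x} |\varphi| \, d|\nu_x|.\]
So $\beta_x$ is integration against a measure carried by $Z_x$, which we also call $\beta_x$.
Redefining $\beta_x := 0$ for $x \in S_0$, we obtain a kernel.

Let $\gamma = k \circ \gamma_1$.
For almost every $k \in K$, the set $\gamma^{-1}(S_0)$ is null, by Fubini's theorem.
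Since $\mathcal{P}$ is countable, Proposition \ref{prop:diag} shows that for almost every $k$ the function $\zeta \mapsto \beta_{\gamma(\zeta)}(\varphi)$ lies in $H^\infty$ for all $\varphi \in \mathcal{P}$.
Fix such a $k$, and define a measure on $\T \times Y$ by
\[ d\theta(\zeta,y) := d\beta_{\gamma(\zeta)}(y) \, d\ell(\zeta).\]
Then $\int \zeta^j \varphi(y) \, d\theta = 0$ for all $j \ge 1$ and $\varphi \in C(Y)$.

Now we disintegrate $\theta$ in the other direction: $d\theta = d\theta^y(\zeta) \, d\lambda(y)$, where $\lambda$ is the image of $|\theta|$ in $Y$.
For $\lambda$-almost every $y$ we have $\int \zeta^j \, d\theta^y = 0$ for all $j \ge 1$.
So $\theta^y$ is absolutely continuous, by the theorem of F.~and M.~Riesz.
On the other hand, $\theta$ is carried by $\{(\zeta,y) : (\gamma(\zeta),y) \in Z\}$.
Since $\gamma$ is injective, it follows that almost every $\theta^y$ is carried by a countable set.
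Therefore $\theta = 0$.

In particular, $\beta_{k\gamma_1(\zeta)}(1) = 0$ for almost every $(k,\zeta)$.
The map $(k,\zeta) \mapsto k\gamma_1(\zeta)$ pushes Haar measure forward to $\sigma$, and $\beta_x(1) = \diag(RT)(x)$ for $x \notin S_0$.
This completes the inductive step.
\end{proof}

\begin{thm}[= Theorem \ref{main:iso}]
\label{thm:iso}
Let $\Omega'$ be a bounded symmetric domain such that $A(\Omega')$ is isomorphic to a complemented subspace of $A(\Pi)$.
Then $\Omega'$ is a product of balls.
\end{thm}
\begin{proof}
If not, then $\Omega'$ has an irreducible factor $\Omega$ of rank $\ge 2$.
Since $\Omega$ is a linear retract of $\Omega'$, the space $A = A(\Omega)$ is complemented in $A(\Omega')$.
So the identity of $A$ factors through $A(\Pi)$.
As $\diag(\id) = 1$, this contradicts Proposition \ref{prop:factor}.
\end{proof}

\appendix

\section{The boundary homeomorphism}
\label{sec:amir}

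Here we prove Lemma \ref{lem:amir}, by the method of \cite{Amir1965,Cambern1967} (compare \cite{Rondos2021}).
We assume \eqref{eqn:normal}, and write $C := 1+q < 2$.

Let $Y_0 \subset Y$ be the Choquet boundary of $B$.
Since $Y$ is metrizable, $Y_0$ is a dense $G_\delta$ subset, and it is equal to the set of peak points by Bishop's theorem.
The extreme points of the unit ball of $B^*$ are unimodular multiples of evaluations at points of $Y_0$.
So by Choquet's theorem, each functional on $B$ is represented by a measure of the same norm carried by $Y_0$ (see \cite{Phelps2001} for these facts).

\begin{proof}[Proof of Lemma \ref{lem:amir}]
For $x \in S$, represent $b \mapsto T^{-1}b(x)$ by a measure $\nu_x$ on $Y_0$ with $\|\nu_x\| \le 1$.
For $y \in Y_0$, represent $f \mapsto Tf(y)$ by a measure $\mu_y$ on $S$ with $\|\mu_y\| \le C$.
Let $t(x,y) := \mu_y(\{x\})$ and $s(x,y) := \nu_x(\{y\})$.
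By \eqref{eqn:peak}, $t$ is Borel in $y$ and $s$ is Borel in $x$.
Applying $T^{-1}T$ and $TT^{-1}$ to powers of peak functions gives
\begin{equation}
\label{eqn:inverse}
\int_{Y_0} t(x,y) \, d\nu_{x'}(y) = \begin{cases} 1 & \text{if } x' = x, \\ 0 & \text{if } x' \ne x, \end{cases}
\qquad \int_S s(x,y) \, d\mu_y(x) = 1.
\end{equation}

Say that $x$ and $y$ are \emph{matched} if $|s(x,y)| \ge 1/C$.
By \eqref{eqn:inverse}, every $y \in Y_0$ is matched with some $x$.
Since $2/C > 1$, every $x$ is matched with at most one $y$.

Let $m(x) := \sup_{y \in Y_0} |t(x,y)|$, so $m(x) \ge 1$ by \eqref{eqn:inverse}.
If $y$ is matched with some $x' \ne x$, then \eqref{eqn:inverse} gives
\[ \frac{|t(x,y)|}{C} \le \left(1 - \frac{1}{C}\right) m(x), \quad \text{that is,} \quad |t(x,y)| \le q \cdot m(x).\]
So any $y$ with $|t(x,y)| > q \cdot m(x)$ is matched with $x$, and with no other point.
Such a $y$ exists, and it is therefore unique.
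We call it $\psi(x)$.
We have
\[ |t(x,\psi(x))| = m(x) \ge 1, \qquad |s(x,\psi(x))| \ge 1/C.\]
The map $\psi: S \to Y_0$ is injective because $\psi(x)$ is matched only with $x$.
It is surjective because every $y$ is matched with some $x$.

To prove continuity, suppose that $x_j \to x$, but that the points $\psi(x_j)$ stay outside a neighbourhood $U$ of $\psi(x)$.
Let $p \in B$ be a peak function for $\psi(x)$.
Since $|\nu_{x_j}|(Y_0 \setminus \{\psi(x_j)\}) \le 1 - 1/C$, we have
\[ |T^{-1}(p^k)(x_j)| \le \sup_{Y \setminus U} |p|^k + 1 - \frac{1}{C}.\]
Letting $j \to \infty$ and then $k \to \infty$ gives $1/C \le |s(x,\psi(x))| \le 1 - 1/C$, which contradicts $C<2$.

So $\psi$ is a continuous bijection from the compact space $S$ onto $Y_0$.
It follows that $\psi$ is a homeomorphism and that $Y_0$ is closed, whence $Y_0 = Y$.
\end{proof}

\end{document}
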